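\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathrm H}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\FH}{\mathrm{FH}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}

\title{The Floer Gysin sequence for prequantization bundles\\ via half-cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be the complement of a symplectic hyperplane section $\Sigma$ in a closed spherically monotone symplectic manifold. Under a positivity assumption, Bae, Kang, and Kim related the Rabinowitz Floer homology of $W$ to the quantum homology of $\Sigma$ by a Gysin-type exact sequence. We give a short proof of their theorem, with integer coefficients and with the correction term. The boundary of $W$ embeds as a monotone Lagrangian in $\widehat W\times\Sigma$. Floer half-cylinders ending on this Lagrangian define a filtered chain map to a mapping cone, and a gradient flow on the circle shows that this map induces an isomorphism. Neck-stretching is not used.
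\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $(X,\omega)$ is a closed symplectic manifold and $\Sigma\subset X$ is a closed connected symplectic submanifold of codimension two, subject to the following hypothesis.
\begin{itemize}
\item[(H)] There are constants $0<K<\tau_X$ with $c_1^{TX}=\tau_X\omega$ on $\pi_2(X)$ and $\mathrm{PD}[\Sigma]=[K\omega]$ in $\H^2(X;\R)$.
\end{itemize}
Put $\omega_\Sigma=\omega|_\Sigma$, and let $[K\omega_\Sigma]_\Z$ be the restriction to $\Sigma$ of the integral Poincar\'e dual of $[\Sigma]$. By \cite[Lemma 2.2]{DL1}, $X\setminus\Sigma$ is the interior of a Liouville domain $(W,\lambda)$. Its boundary is a principal circle bundle $\pi:Y\to\Sigma$ with Euler class $e=-[K\omega_\Sigma]_\Z$, and the fibers are the Reeb orbits. We write $\SH_*(\partial W)$ for the Rabinowitz Floer homology of $W$ in the model of \cite{CFO,CO}, with contractible orbits and integer coefficients.

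Bae, Kang, and Kim \cite{BKK} computed $\SH_*(\partial W)$ by means of the split symplectic homology of Diogo and Lisi \cite{DL2,DL1}. In that approach one stretches the neck and proves transversality for cascades of punctured Floer cylinders with circle-invariant data. One then lists the rigid configurations and matches them with holomorphic spheres by solving an auxiliary PDE. A second list is needed for the continuation maps.

The purpose of this paper is to prove their theorem without determining the Floer differential or the continuation maps. We construct a chain map from the ordinary Floer complex to a mapping cone, and we compute only its terms of lowest energy.

For the statement, let $m_W\geq0$ generate the kernel of the homomorphism $\Z\to\pi_1(W)$ that sends $1$ to a fiber of $Y$. Set $\Lambda=\Z$ if $m_W=0$, and otherwise
\[
\Lambda=\Z[T,T^{-1}],\qquad \deg T=\frac{2(\tau_X-K)}{K}\,m_W .
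\]

\begin{theorem}[{\cite[Theorem 1.1]{BKK}}]\label{thm:main}
Under (H), there are a $\Lambda$-module structure on $\SH_*(\partial W)$ and a long exact sequence of $\Lambda$-modules
\[
\cdots\longrightarrow \H_{*+2}(\Sigma;\Lambda)\stackrel{\delta_*}{\longrightarrow}\H_*(\Sigma;\Lambda)\longrightarrow \SH_{*-\frac{\dim\Sigma}{2}+1}(\partial W)\longrightarrow \H_{*+1}(\Sigma;\Lambda)\stackrel{\delta_*}{\longrightarrow}\cdots
\]
in which $\delta_*=\delta^\Sigma_*+\delta^{X,\Sigma}_*$ and the two summands are as follows.
\begin{enumerate}[(a)]
\item $\delta^\Sigma_*$ is quantum cap product with $-[K\omega_\Sigma]_\Z$.
\item $\delta^{X,\Sigma}_*$ vanishes unless $m_W\neq0$, $\deg T=2$, and $m_W\Z=K\omega(\pi_2(X))$. When these hold, it is multiplication by $cT^{-1}$ for an integer $c\in m_W\Z$.
\end{enumerate}
\end{theorem}

The quantum cap product is the usual operation on the Morse complex of $\Sigma$. It counts parametrized holomorphic spheres sending $0$ and $\infty$ to unstable and stable manifolds and $1$ to a cycle dual to $e$. A nonconstant sphere in the class $A$ has weight $T^{-K\omega(A)/m_W}$.

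The proof uses the Lagrangian submanifold
\[
L=\{(y,\pi(y))\mid y\in Y\}\ \subset\ (M,\Omega):=\big(\widehat W\times\Sigma,\ d\lambda\oplus-\omega_\Sigma\big),
\]
where $\widehat W$ is the completion of $W$. It is monotone, with minimal Maslov number $\deg T$. Half-cylinders with boundary on $L$ map the Floer complex of $\widehat W$ to that of $\Sigma$. The line bundle associated with $Y$ is trivial over $L$, so the composition of this map with the cap product by $e$ is null-homotopic, up to a contribution of discs of Maslov index two. This gives the chain map to the cone of $\delta$ (Section \ref{sec:half}), with
\[
c=\pm\, m_W\, n_L ,
\]
where $n_L$ counts such discs through a generic point of $L$. In an action window containing one critical value, both complexes have two generators and the map is diagonal with entries $\pm1$ (Section \ref{sec:low}). The five lemma finishes the proof (Section \ref{sec:gysin}).

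\begin{remark}
The closest earlier argument is due to Perutz \cite{Per}. He built a Gysin sequence for the Lagrangian Floer homology of correspondences such as $L$, with a mod $2$ disc correction in the borderline Maslov case. He did so by constructing a map out of a cone and examining its low-action part. We carry this strategy over to Rabinowitz Floer homology, but we use none of his results. Other Floer Gysin sequences appear in \cite{BK,AK} and \cite[Remark 9.8]{DL1}.
\end{remark}

\begin{remark}
Several further ideas are borrowed. Half-cylinders on a monotone Lagrangian occur in \cite{Alb}, and isomorphisms given by triangular counts of half-cylinders occur in \cite{AS}. Proposition \ref{prop:chain} adapts the argument of Auroux, Kontsevich, and Seidel on eigenvalues of quantum multiplication by $c_1$, see \cite[Section 6]{Aur} and \cite[Section 2]{She}. Section \ref{sec:low} uses the perturbation of a circle of orbits from \cite{CFHW} and a reduction to Morse theory in the spirit of \cite{SZ}.

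What we quote without proof is the foundational analysis of monotone Floer theory, recalled in Sections \ref{sec:J} and \ref{sec:moduli}, and the PSS isomorphism for $\Sigma$. No Floer-theoretic result of \cite{BKK,DL2,DL1} is used.
\end{remark}

\section{Setup and preliminaries}

Multiplying $\omega$ by $K$ does not affect the theorem, so we assume $K=1$. We abbreviate
\[
2n=\dim\Sigma,\qquad \kappa=\tau_X-1>0,\qquad m=m_W,\qquad N=2\kappa m .
\]
If $m=0$, every power $T^j$ below is to be read as $1$, with $j=0$. The completion $\widehat W$ contains $(0,\infty)\times Y$, on which $\lambda=\rho\alpha$ with $d\alpha=\pi^*\omega_\Sigma$. We identify $Y$ with $\{\rho=1\}$ and extend $\rho$ by zero to the rest of $\widehat W$. The Reeb field $R$ generates the action of $S^1=\R/\Z$ on $Y$.

\subsection{The Lagrangian $L$ and indices}

Let $\mathcal E=Y\times_{S^1}\C$ be the line bundle over $\Sigma$ with unit circle bundle $Y$. We use the same letter for its pullback to $M$. Over $L$ it has the nowhere vanishing \emph{tautological section} $(y,\pi(y))\mapsto y$.

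\begin{lemma}\label{lem:top}
We have $\Omega(\pi_2(M,L))=m\Z$. A disc $v$ with boundary on $L$ has Maslov index $2\kappa\,\Omega(v)$, and the Euler number of $v^*\mathcal E$ relative to the tautological section is $\Omega(v)$. The number $N$ is an even integer, and if $N=2$ then $m\Z=\omega(\pi_2(X))$.
\end{lemma}

\begin{proof}
Write $v=(u,w)$. Contract $w$ to a point $p$ and lift the homotopy of its boundary to $Y$. This reduces us to the case where $w\equiv p$ and $u$ bounds the $k$-fold fiber over $p$. The integers $k$ that occur are exactly those in $m\Z$. Both the area and the relative Euler number equal $k$.

Along the fiber we have $T\widehat W=\C R\oplus T_p\Sigma$, and $TL$ is constant in the resulting trivialization of $TM$. So the Maslov index is twice the Chern number of $u^*T\widehat W$ relative to this trivialization. Push $u$ into $X\setminus\Sigma$ and close it up with a $k$-fold normal disc at $p$. We get a sphere $B$ in $X$ with $\omega(B)=B\cdot\Sigma=k$, and thus $c_1^{TX}(B)=(\kappa+1)k$. The normal disc contributes $k$, because $R$ is tangent to its boundary. Hence $u$ contributes the integer $\kappa k$.

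The spheres $B$ show that $m\Z\subset\omega(\pi_2(X))$. If $\kappa m=1$, then for every $B'\in\pi_2(X)$ the number $\omega(B')/m=c_1^{TX}(B')-B'\cdot\Sigma$ is an integer. This gives the opposite inclusion.
\end{proof}

Applying the lemma to spheres, we see that $c_1^{TW}$ vanishes on $\pi_2(W)$ and that $\Sigma$ is monotone with $\omega_\Sigma(\pi_2(\Sigma))\subset m\Z$. Since $TL\cong\R\oplus\pi^*T\Sigma$, the Lagrangian $L$ is oriented and has a relative spin structure with background class $w_2(T\Sigma)$. We fix one.

\subsection{A Morse function and local coordinates}\label{sec:coord}

Let $f>0$ be a Morse function on $\Sigma$ with distinct critical values. Around $p\in\Crit f$ choose a Darboux coordinate $q\in\C^n$ centered at $p$, and let $\lambda_0$ be the radial primitive of the standard form. Trivialize $Y$ over this chart so that $\alpha=d\vartheta+\lambda_0(q)$. With $\zeta=\sqrt\rho\,q$ we have
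\[
\lambda=\rho\,d\vartheta+\lambda_0(\zeta).
\]
Thus $(\rho,\vartheta,\zeta)$ identifies a neighborhood $O_p$ of the fiber $Y_p$ in $\widehat W$ with a symplectic product $[1-r,1+r]\times S^1\times B_p$, where $B_p$ is a closed ball around $p$. We take these neighborhoods small and disjoint. In $O_p\times B_p$, the Lagrangian $L$ is $\{\rho=1,\ \zeta=q\}$.

Choose an $S^1$-invariant function $\tilde f$ supported in $\{\frac12<\rho<2\}$ that equals $f\circ\pi$ on $Y$ and $f(\zeta)$ on each $O_p$. After multiplying $f$ and $\tilde f$ by a small constant, we may assume that $f<1$ and $|\partial_\rho\tilde f|<\frac12$. We may also assume that the functions $\rho^{-1}\tilde f(\rho,\cdot)$ on $\Sigma$ are $C^2$-small. In particular their $1$-periodic orbits are constant, and those of $f$ are nondegenerate.

\subsection{Almost complex structures}\label{sec:J}

Fix a generic compatible family $J^\Sigma_t$, $t\in S^1$, on $\Sigma$. Then the Floer cylinders of $f$ and the simple $J_0^\Sigma$-spheres are regular, and no sphere of Chern number one meets $\Crit f$, see \cite{HS}. Fix a compatible family $J^W_t$ on $\widehat W$ that is cylindrical on $\{\rho\geq2\}$ and equals $i\oplus J^\Sigma_t$ on each $O_p$, where $i\partial_\rho=\partial_\vartheta$. Finally fix an $\Omega$-compatible family $J_{s,t}$, $s\geq0$, on $M$. We require that it equal $J^W_t\oplus-J^\Sigma_t$ for $s\geq1$, on $\{\rho\geq2\}$, and on each $O_p\times B_p$, and that it be generic elsewhere.

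Spheres of Chern number one and discs of Maslov index two exist only if $N=2$. They have the least possible area, so they are simple (see \cite{Laz} for discs). Their only degeneration is a disc collapsing onto a sphere that meets $L$. None of them lies in $O_p\times B_p$, where spheres and discs have zero area. Spheres for the split structure are constant in $\widehat W$ and hence regular, and all remaining curves meet the region where $J$ is generic. Standard transversality therefore gives the following, as in \cite[Section 2]{She}.
\begin{itemize}
\item[(J1)] Let $V\subset[0,\infty)\times M$ consist of the pairs $(s,x)$ such that $x$ lies on a $J_{s,0}$-sphere of Chern number one. It is the image of a manifold of codimension two. Likewise $V_L=\{x\in L\mid(0,x)\in V\}$ is a compact set of codimension two in $L$.
\item[(J2)] The $J_{0,0}$-discs of Maslov index two with one boundary marked point, modulo reparametrization, form an oriented manifold of dimension $\dim L$. Its evaluation map is proper over the connected set $L\setminus V_L$. We call its degree $n_L$.
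\end{itemize}

\subsection{Sections of $\mathcal E$}\label{sec:sections}

Over $B_p$ we trivialize $\mathcal E$ so that $(\vartheta,q)\in Y$ corresponds to $e^{2\pi i\vartheta}$. Let $\sigma_\infty$ be a section over $\Sigma$ that equals $1$ on each $B_p$ and is generic elsewhere. Its zero set $\mathfrak N$ is dual to $e$. Let $\sigma_0$ be a generic extension to $M$ of the tautological section. Choose $\beta:[0,\infty)\to[0,1]$ nondecreasing, zero near $0$, equal to $1$ on $[1,\infty)$, and with $\beta(\frac12)=\frac12$ and $\beta'(\frac12)>0$. The section $\sigma_s=(1-\beta(s))\sigma_0+\beta(s)\sigma_\infty$ over $[0,\infty)\times M$ satisfies
\begin{equation}\label{eq:section}
\sigma_s=(1-\beta(s))\,e^{2\pi i\vartheta}+\beta(s)\qquad\text{on }Y_p\times\{p\}.
\end{equation}
As a function of $(s,\vartheta)$, this has a single zero, at $(\frac12,\frac12)$, and the zero is transverse. We perturb $\sigma_s$ for $s$ in a compact part of $(0,1)$, keeping \eqref{eq:section}, so that its zero set
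\[
Z\subset[0,\infty)\times M
\]
is cut out transversely. It is cooriented, has codimension two, and is disjoint from $\{0\}\times L$.

Let $\mathcal D$ be the manifold of parametrized $J_{0,0}$-discs $v$ of Maslov index two with $\sigma_0(v(0))=0$. An element of $\mathcal D$ amounts to a marked disc as in (J2) together with a zero of $v^*\sigma_0$. By Lemma \ref{lem:top}, each disc has $m$ zeros counted with sign. So for generic $x\in L$,
\begin{equation}\label{eq:discs}
\#\{v\in\mathcal D\mid v(1)=x\}=\pm\, m\,n_L ,
\end{equation}
with a sign that depends only on conventions.

\subsection{Floer complexes of $\widehat W$ and $\Sigma$}

Our conventions are $d\lambda(X_H,\cdot)=-dH$ and $\A_H(x)=\int x^*\lambda-\int H_t(x)\,dt$. The degree $|x|$ is the Conley--Zehnder index. Inputs are placed at $s=+\infty$, so differentials lower the action. For a filtered complex, the superscript $(a,b)$ denotes the subquotient spanned by generators with action in $[a,b)$.

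For a function $F$ on $\Sigma$, let $\mathcal H(F)$ be the set of nondegenerate $H:S^1\times\widehat W\to\R$ such that
\begin{enumerate}[(i)]
\item $H<F\circ\pi$ on $Y$,
\item on $\{\rho\geq2\}$, $H$ is an affine function of $\rho$ with positive nonintegral slope,
\item all Floer cylinders of $(H,J^W)$ are regular.
\end{enumerate}
Condition (iii) is generic in $H$ by \cite[Theorem 5.1]{FHS}. Let $\FC_*(H)$ be the Floer complex of contractible orbits. Using monotone continuation maps for $H<H'$, put
\[
\SH^{(a,b)}_*(F)=\varinjlim_{H\in\mathcal H(F)}\FH^{(a,b)}_*(H),\qquad
\SH_*(F)=\varinjlim_{b\to\infty}\ \varprojlim_{a\to-\infty}\SH_*^{(a,b)}(F).
\]
Small perturbations of $\bigvee$-shaped Hamiltonians are cofinal in $\mathcal H(0)$, so $\SH_*(\partial W)=\SH_*(0)$.

\begin{lemma}\label{lem:shift}
The natural map $\SH_*(\partial W)\to\SH_*(f)$ is an isomorphism.
\end{lemma}

\begin{proof}
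Adding $1$ to the Hamiltonians only shifts the action windows, so $\SH_*(F)\to\SH_*(F+1)$ is an isomorphism for every $F$. In the sequence $\SH_*(0)\to\SH_*(f)\to\SH_*(1)\to\SH_*(f+1)$, both composites of two consecutive maps are thus isomorphisms. Hence so are all three maps.
\end{proof}

Let $P$ be the Floer complex of $-f$ on $(\Sigma,-\omega_\Sigma,-J^\Sigma)$ over $\Lambda$. It has the $\Z$-basis $pT^j$, with
\[
|pT^j|=\operatorname{ind}_f(p)-n+jN,\qquad \A(pT^j)=f(p)+jm .
\]
We twist its signs by the background class. That is, a cylinder which closes up to a sphere $A$ receives the additional sign $(-1)^{w_2(A)}=(-1)^{c_1(A)}$. Let $\iota:P_*\to P_{*-2}$ be the chain map counting parametrized cylinders $w$ of index two with $w(0,0)\in\mathfrak N$. Since $\mathfrak N$ is generic, no cylinder of smaller index satisfies this constraint. Let $Q_j=\Hom_\Z(P_{-j},\Z)$ be the dual complex, on which $\Lambda$ acts by transposition.

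\begin{lemma}\label{lem:pss}
There is a $\Lambda$-linear isomorphism $\H_j(Q)\cong\H_{j+n}(\Sigma;\Lambda)$ that takes the transpose of $\iota$ to the quantum cap product with $e$.
\end{lemma}

\begin{proof}
We use the PSS theorem \cite{PSS}, \cite[Chapter 12]{MS}. For a closed monotone symplectic manifold, it gives a chain homotopy equivalence between the Floer and Morse cochain complexes over the integral Novikov ring. Up to homotopy, this equivalence turns the count of cylinders through a cycle into quantum multiplication by the dual class. Apply this to $(\Sigma,-\omega_\Sigma)$. The twist merely replaces $T$ by $(-1)^{N/2}T$ on both sides.

Complex conjugation of the domain fixes $0,1,\infty$ and takes $J$-spheres in the class $A$ to $(-J)$-spheres in the class $-A$. The spheres with a prescribed value at $\infty$ have complex index $c_1(A)$, so conjugation changes each count by $(-1)^{c_1(A)}$. This cancels the twist. We obtain quantum multiplication by $e$ for $(\Sigma,\omega_\Sigma)$, and Poincar\'e duality gives the claim.
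\end{proof}

\section{Floer half-cylinders with boundary on $L$}\label{sec:half}

\subsection{Moduli spaces}\label{sec:moduli}

Let $H\in\mathcal H(f)$. Then $H-f$ is a Hamiltonian on $M$ that is negative on $L$. Its Floer complex for the split almost complex structure is $\FC(H)\otimes_\Z P$. A generator $z=x\otimes pT^j$ has degree $|z|=|x|+|pT^j|$ and action $\A(z)=\A_H(x)+\A(pT^j)$.

Let $G_s$, $s\geq0$, be obtained from $H-f$ by adding a perturbation with compact support in $(0,1)\times S^1\times\{\rho<2\}$. We take it so small that
\begin{equation}\label{eq:small}
\int_0^1\max|\partial_sG_s|\,ds<\min_{S^1\times L}(f-H).
\end{equation}

\begin{definition}
For $z=x\otimes pT^j$, let $\M(z)$ be the space of maps $U:[0,\infty)\times S^1\to M$ with
\begin{gather*}
\partial_sU+J_{s,t}\big(\partial_tU-X_{G_s}(U)\big)=0,\qquad U(0,t)\in L,\\
\lim_{s\to\infty}U(s,\cdot)=(x,p),\qquad \int U^*\Omega=\int x^*\lambda+jm .
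\end{gather*}
The space of marked half-cylinders is
\[
\M^Z(z)=\big\{(U,s)\in\M(z)\times(0,\infty)\ \big|\ (s,U(s,0))\in Z\big\}.
\]
\end{definition}

By Stokes' theorem and \eqref{eq:small}, the energy $E(U)=\iint|\partial_sU|^2$ of $U\in\M(z)$ satisfies
\begin{equation}\label{eq:energy}
0\leq E(U)=\A(z)+\int_0^1(H-f)(U(0,t))\,dt+\iint(\partial_sG_s)(U)\ <\ \A(z).
\end{equation}
The equation splits on $\{\rho\geq2\}$, so the maximum principle confines $U$ to $\{\rho\leq2\}$. We can therefore use the following standard properties; see \cite{HS,MS}, \cite[Section 9]{Sei}, and \cite[Chapters 7 and 8]{FOOO}. Near the boundary, passing to the graph of $U$ reduces them to the corresponding facts for holomorphic curves.

\begin{itemize}
\item[(M1)] \emph{Transversality.} Every solution passes through the region where $G_s$ may be perturbed. So for generic $G_s$ the spaces $\M(z)$ are regular, and the evaluation maps are transverse to any countably many given maps. By Lemma \ref{lem:top}, $\dim\M(z)=|z|$ and $\dim\M^Z(z)=|z|-1$. If $|z|=0$, the ray $s\mapsto(s,U(s,0))$, $s\geq0$, misses $Z$ and $V$, and $U(0,0)$ is a generic point for \eqref{eq:discs}.

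\item[(M2)] \emph{Compactness.} A sequence in $\M(z)$ has a subsequence that converges to a half-cylinder followed by a chain of Floer cylinders, with spheres and discs attached. The indices of the pieces add up to $|z|$, where a bubble is counted with its Maslov index. A nontrivial cylinder contributes at least $1$, and a nonconstant bubble at least $N\geq2$. If $m=0$, there are no bubbles.

\item[(M3)] \emph{Gluing and orientations.} A regular half-cylinder can be glued to a regular cylinder. It can also be glued to a regular disc at a boundary point where the evaluation maps are transverse. Gluing yields all solutions near the broken configuration. The relative spin structure orients the spaces $\M(z)$. Gluing preserves the orientation of the product of $\M(z')$ with a space of parametrized cylinders, the latter twisted by the background class. For discs it gives the fiber product orientation, up to a universal sign.
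\end{itemize}
In the differential, a cylinder of index one counts positively if its translation toward $s=+\infty$ is positively oriented.

\subsection{A chain map to the mapping cone}

Define $\Z$-linear functionals on $\FC(H)\otimes P$ by
\[
\phi(z)=\#\M(z)\ \text{ if }|z|=0,\qquad \psi(z)=\#\M^Z(z)\ \text{ if }|z|=1,
\]
and let them vanish in all other degrees. Operators on $P$ or $\FC(H)$ act on the corresponding factor of the tensor product.

\begin{prop}\label{prop:chain}
The counts $\phi(z)$ and $\psi(z)$ are finite, and
\[
\phi\circ\partial=0,\qquad \psi\circ\partial=\phi\circ D,\qquad\text{where } D=\iota+cT^{-1}.
\]
Here $c=\pm mn_L$ with a universal sign if $N=2$, and $c=0$ otherwise.
\end{prop}

\begin{proof}
If $|z|\leq1$, then (M2) excludes bubbles. So $\phi$ is finite, and the ends of the one-dimensional spaces $\M(z)$ give $\phi\circ\partial=0$.

Now consider a limit of marked half-cylinders in which the marked point does not end up on a nonconstant bubble. It cannot lie at $s=0$, since $Z$ misses $\{0\}\times L$. It cannot lie on a periodic orbit, since $\mathfrak N$ misses $\Crit f$. If it lies on the half-cylinder, that has index at least one by (M1). If it lies on a cylinder, the $\Sigma$-component of that cylinder has index at least two. For $|z|=1$ it follows that no breaking occurs, so $\psi$ is finite. For $|z|=2$ it follows that there is no bubble at all, and that a broken limit has one of two forms:
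\begin{enumerate}[(1)]
\item a rigid marked half-cylinder, followed by a cylinder of index one;
\item a rigid half-cylinder, followed by a cylinder that is trivial in $\widehat W$ and is counted by $\iota$ in $\Sigma$.
\end{enumerate}

Suppose instead that $|z|=2$ and the marked point ends up on a nonconstant bubble. By (M2), we have $N=2$, and the limit consists of this bubble and a rigid half-cylinder $U\in\M(zT^{-1})$. The bubble is attached at $(s,0)$ for some $s\in[0,\infty]$. It is not a sphere. For $s<\infty$ this is because the ray of $U$ misses $V$, and for $s=\infty$ it is because no sphere of Chern number one meets $\Crit f$. So it is a disc attached at $(0,0)$. The marked point is interior to the disc, as $\sigma_0$ has no zero on $L$. The limit is therefore
\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item a pair $(U,v)\in\M(zT^{-1})\times\mathcal D$ with $v(1)=U(0,0)$.
\end{enumerate}

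By (M3), each configuration of type (1), (2), or (3) is the limit of exactly one end of the $1$-manifold $\M^Z(z)$. Orient this manifold using $\M(z)\times(0,\infty)$ and the coorientation of $Z$. In (1), the outward direction is the translation of the cylinder. It has to be moved past $\partial_s$, so these ends contribute $-\psi(\partial z)$. In (2), the outward direction is $\partial_s$, and the ends contribute $\phi(\iota z)$. By \eqref{eq:discs}, the ends of type (3) contribute $c\,\phi(zT^{-1})$ with $c=\pm mn_L$. The three contributions sum to zero.
\end{proof}

Let $\widetilde P$ be the mapping cone of $D$, and let $C$ be its dual:
\begin{align*}
\widetilde P_j&=P_j\oplus P_{j+1}, & \partial(y,y')&=(\partial y+Dy',-\partial y'),\\
C_j&=\Hom_\Z(\widetilde P_{-j},\Z)=Q_j\oplus Q_{j-1}, & \partial\gamma&=(-1)^{j+1}\gamma\circ\partial .
\end{align*}
Then $C$ is a complex of $\Lambda$-modules that does not depend on $H$. In either summand, we give the element $y^\vee$ dual to a generator $y$ of $P$ the action $-\A(y)$. Since $\partial$ and $D$ do not raise the action on $P$, this makes $C$ a filtered complex. Define
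\[
\Phi_H:\FC_*(H)\to C_*,\qquad \Phi_H(x)(y,y')=\phi(x\otimes y)+(-1)^{|x|}\psi(x\otimes y').
\]
Regard the right-hand side as a functional on $\FC(H)\otimes\widetilde P$. Its value on $\partial(x\otimes(y,y'))$ is
\begin{equation}\label{eq:cobdry}
(\phi\circ\partial)(x\otimes y)+(-1)^{|x|}(\phi\circ D-\psi\circ\partial)(x\otimes y').
\end{equation}
This vanishes by Proposition \ref{prop:chain}, so $\Phi_H$ is a chain map. It is filtered, because by \eqref{eq:energy} the element $y^\vee$ can occur in $\Phi_H(x)$ only if $-\A(y)<\A_H(x)$.

\subsection{Compatibility with continuation}

\begin{prop}\label{prop:cont}
Let $H<H'$ in $\mathcal H(f)$, with any perturbations as above, and let $\Gamma:\FC(H)\to\FC(H')$ be a monotone continuation map. Then $\Phi_H$ and $\Phi_{H'}\circ\Gamma$ are filtered chain homotopic.
\end{prop}

\begin{proof}
Let $H_s$ be the homotopy defining $\Gamma$, with $H_s=H$ for $s\geq0$, $H_s=H'$ for $s\ll0$, and $\partial_sH_s\leq0$. For $\ell\geq0$ consider half-cylinders for $H_{s-\ell}-f$ plus a generic perturbation supported as before. We use the given perturbation for $H$ at $\ell=0$, and the one for $H'$ when $\ell$ is large. For every $\ell$, we require the perturbation to obey the bound in \eqref{eq:small} with $H_{-\ell}$ in place of $H$. Since $\partial_sH_s\leq0$, the inequality $E(U)<\A(z)$ persists.

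With $\ell$ as an additional first coordinate, the unmarked and marked moduli spaces have dimensions $|z|+1$ and $|z|$. Let $\phi^1$ and $\psi^1$ count their rigid elements. For bounded $\ell$, the proof of Proposition \ref{prop:chain} applies with the same signs, once the index of a half-cylinder is replaced by the dimension of its parametrized moduli space.

The one-dimensional spaces also have a boundary at $\ell=0$, and ends where $\ell\to\infty$. At such an end, a continuation cylinder breaks off from a half-cylinder for $H'$. The total index is at most one, so no bubble forms and the marked point, if present, stays on the half-cylinder. Hence the continuation cylinder is rigid, and its $\Sigma$-component is constant. Writing $\phi',\psi'$ for the functionals of $H'$, we find
\[
\phi-\phi'\circ\Gamma=\phi^1\circ\partial,\qquad \psi-\psi'\circ\Gamma=\phi^1\circ D-\psi^1\circ\partial .
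\]
By \eqref{eq:cobdry}, applied to $(\phi^1,\psi^1)$, this pair defines a chain homotopy. It is filtered by the energy inequality.
\end{proof}

Passing to the direct limit, we obtain maps
\begin{equation}\label{eq:Phi}
\Phi^{(a,b)}:\SH^{(a,b)}_*(f)\longrightarrow\H_*(C^{(a,b)}).
\end{equation}
They come from filtered chain maps. So they commute with changes of the window and with the long exact sequences of triples $a<b<b'$.

\section{Half-cylinders of low energy}\label{sec:low}

The actions of the generators of $C$ form the closed discrete set
\[
\mathcal S=\{k-f(p)\mid k\in m\Z,\ p\in\Crit f\}.
\]
Each element of $\mathcal S$ determines $k$ and $p$, because the critical values of $f$ are distinct and lie in $(0,1)$.

\begin{prop}\label{prop:low}
If $a,b\notin\mathcal S$ and $(a,b)$ contains exactly one element $k-f(p)$ of $\mathcal S$, then $\Phi^{(a,b)}$ is an isomorphism.
\end{prop}

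Fix such $a,b,k,p$, and put $y=pT^{-k/m}$. Then $C^{(a,b)}$ has the basis $(y^\vee,0)$, $(0,y^\vee)$.

\subsection{$\bigvee$-shaped Hamiltonians}

Take $\nu\in\Z+\frac12$ large, and then $\eta>0$ such that $\nu\eta$ is small. Let $h:[0,\infty)\to\R$ be a smooth function with the following properties:
\begin{enumerate}[(i)]
\item $h$ is constant near $0$ and nonincreasing on $[0,\frac12]$;
\item $h'=-\nu$ on $[\frac12,1-\eta]$, $h''>0$ on $(1-\eta,1+\eta)$, and $h'=\nu$ on $[1+\eta,\infty)$;
\item $h(\rho)=-\eta+k(\rho-1)+\frac12(\rho-1)^2$ near $\rho=1$.
\end{enumerate}
Set $H_0=h(\rho)+\tilde f$. It equals $f\circ\pi-\eta$ on $Y$. For suitable $\nu$ and $\eta$, it exceeds any given element of $\mathcal H(f)$.

\begin{lemma}\label{lem:orbits}
The contractible $1$-periodic orbits of $H_0$ with action in $[a,b]$ are the loops $x_\theta(t)=(1,\theta+kt,0)$ in $O_p$, where $\theta\in S^1$.
\end{lemma}

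\begin{proof}
Since $H_0$ is $S^1$-invariant, $\rho$ is constant along orbits. An orbit with $\rho\leq\frac12$ has action $\rho h'(\rho)-h(\rho)\leq-h(\frac12)$, which is less than $a$ for large $\nu$.

An orbit with $\rho\geq\frac12$ projects to an orbit of $\rho^{-1}\tilde f(\rho,\cdot)$ in $\Sigma$, hence to a critical point of this function. There $X_{H_0}=(h'+\partial_\rho\tilde f)R$, so $h'+\partial_\rho\tilde f$ is an integer. As $|\partial_\rho\tilde f|<\frac12$, this forces $|\rho-1|<\eta$. For such $\rho$, the critical points of $\tilde f(\rho,\cdot)$ are those of $f$, and $d\tilde f=0$ above them. So a contractible orbit lies over some $p'\in\Crit f$ and has $h'(\rho)=k'\in m\Z$. Its action $\rho k'-h(\rho)-f(p')$ is within $(2\nu+1)\eta$ of $k'-f(p')\in\mathcal S$. It therefore belongs to $[a,b]$ exactly when $(k',p')=(k,p)$, and then $\rho=1$.
\end{proof}

Let $O=[1-r',1+r']\times S^1\times B$ be a product neighborhood of $Y_p$ in the interior of $O_p$ on which (iii) holds, and put $\mathcal O=O\times B\subset M$.

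\begin{lemma}\label{lem:local}
There are $\epsilon_0>0$ and a $C^\infty$-neighborhood of $H_0-f$ with the following property. Let $G_s$ lie in this neighborhood, agree with $H_0-f$ on $\{\rho\geq2\}$, and be independent of $s\geq1$. Then every half-cylinder for $G_s$ of energy less than $\epsilon_0$ that is asymptotic to an orbit in the interior of $\mathcal O$ is contained in $\mathcal O$.
\end{lemma}

\begin{proof}
Otherwise there are Hamiltonians converging to $H_0-f$ and half-cylinders $U_i$ with $E(U_i)\to0$ that leave $\mathcal O$. Let $s_i$ be the largest $s$ for which the loop $U_i(s,\cdot)$ meets $\partial\mathcal O$. There is not enough energy for bubbling. So a subsequence of the loops $U_i(s_i,\cdot)$ converges to a $1$-periodic orbit of $H_0-f$ that lies in $\mathcal O$ and meets $\partial\mathcal O$. But all $1$-periodic orbits in $\mathcal O$ lie in $Y_p\times\{p\}$.
\end{proof}

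\subsection{A model problem}

Let $\chi$ be a cutoff function with values in $[0,1]$, supported in $O_p$ and equal to $1$ on $O$. For $0<4\pi^2\epsilon\leq1$ set
\[
H_\epsilon=H_0+\epsilon\chi\sin2\pi(\vartheta-kt).
\]
On $O$ we use the rotating coordinate $\xi=(\rho-1)+i(\vartheta-kt)$. In it, the Hamiltonian on the annulus factor becomes, up to a constant,
\[
g(\xi)=\tfrac12(\operatorname{Re}\xi)^2+\epsilon\sin(2\pi\operatorname{Im}\xi),\qquad |\nabla^2g|\leq1<2\pi .
\]
Along a $1$-periodic orbit in $O$, the coordinate $\xi$ does not wind, since $|\rho-1|<1$. By Wirtinger's inequality it is then constant. So the only such orbits are $\check x=x_{1/4}$ and $\hat x=x_{3/4}$, and both are nondegenerate. Put $\check z=\check x\otimes y$ and $\hat z=\hat x\otimes y$.

\begin{lemma}\label{lem:model}
Take $G_s=H_\epsilon-f$. The half-cylinders in $\mathcal O$ asymptotic to $(\check x,p)$ or $(\hat x,p)$ are exactly the maps
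\[
U(s,t)=\big(x_{\theta(s)}(t),p\big),\qquad \theta'=-2\pi\epsilon\cos2\pi\theta .
\]
They are regular and belong to $\M(\check z)$ or $\M(\hat z)$.
\end{lemma}

\begin{proof}
In $\mathcal O$, the equation and the boundary condition for $U=(\xi,\zeta,w)$ split into a problem for $\xi$ and a problem for $(\zeta,w)$. The maps $\zeta(s,t)$, $s\geq0$, and $w(-s,t)$, $s\leq0$, join to a Floer cylinder of $(f,J^\Sigma)$ in the ball $B$ from $p$ to $p$. It has zero energy and is therefore constant. The same unfolding identifies the linearized problem with the one at the constant cylinder, which is invertible.

The component $\xi$ lifts to a map into $\C$ that solves
\[
\bar\partial\xi+\nabla g(\xi)=0,\qquad \operatorname{Re}\xi(0,t)=0,\qquad\text{where }\bar\partial=\partial_s+i\partial_t .
\]
Consider $\bar\partial:W^{1,2}\to L^2$ with this boundary condition, on functions whose mean over each circle $\{s\}\times S^1$ is zero. Schwarz reflection extends such functions to $\R\times S^1$. There the symbol of $\bar\partial$ has modulus at least $2\pi$ on all nonzero Fourier modes in $t$. Thus $\bar\partial$ is invertible on these functions, and $\|\bar\partial\gamma\|_{L^2}\geq2\pi\|\gamma\|_{L^2}$.

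The function $\gamma=\partial_t\xi$ has mean zero, satisfies the boundary condition, and decays exponentially. Differentiating the equation gives $|\bar\partial\gamma|\leq|\gamma|$, so $\gamma=0$. Hence $\xi$ is a negative gradient line of $g$ starting on $i\R$. This means that $\xi=i\theta(s)$ with $\theta$ as stated.

The linearization $\bar\partial+\nabla^2g(\xi(s))$ preserves the splitting into functions of mean zero and functions of $s$ alone. It is invertible on the first summand by the estimate above. On the second it is a linear ODE operator on $[0,\infty)$. The real part is $\partial_s+1$ with initial value zero, which is invertible. The imaginary part has a nonzero limiting coefficient and no boundary condition, so it is onto. This proves regularity.

Finally, $\int U^*\Omega=0=\int x_\theta^*\lambda-k$, as required in the definition of $\M(\check z)$ and $\M(\hat z)$.
\end{proof}

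\subsection{Proof of Proposition \ref{prop:low}}

Fix $\epsilon<\min(\eta,\epsilon_0/3)$ so small that $H_\epsilon-f$ lies in the neighborhood of Lemma \ref{lem:local}. By Lemma \ref{lem:orbits} and the Arzel\`a--Ascoli theorem, we may also assume that $\check x$ and $\hat x$ are the only contractible orbits of $H_\epsilon$ with action in $[a,b]$. We have
\[
\A(\check z)=\eta-\epsilon,\qquad \A(\hat z)=\eta+\epsilon,\qquad H_\epsilon-f\leq-\eta+\epsilon\ \text{ on }L .
\]
By the identity in \eqref{eq:energy}, all elements of $\M(\check z)$ and $\M(\hat z)$ for $G_s=H_\epsilon-f$ have energy at most $2\epsilon$. So they lie in $\mathcal O$ and are given by Lemma \ref{lem:model}.

Every flow line $\theta$ in $S^1$ other than $\theta\equiv\frac14$ converges to $\frac34$. Thus $\M(\check z)$ is a single regular point, and $\M(\hat z)$ is a regular open interval, parametrized by $\theta(\frac12)\in S^1\setminus\{\frac14\}$. In particular $|\check z|=0$ and $|\hat z|=1$. By \eqref{eq:section}, $\M^Z(\hat z)$ is the single transverse point given by $s=\frac12$ and $\theta(\frac12)=\frac12$.

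Now choose $H\in\mathcal H(f)$ close to $H_\epsilon$ and equal to it on $\{\rho\geq2\}$, and choose a generic $G_s$ close to $H_\epsilon-f$. Then $\FC^{(a,b)}(H)$ has two generators, which we still call $\check x$ and $\hat x$. We claim that both counts persist. The half-cylinders in question have energy less than $3\epsilon$, so they stay in $\mathcal O$, where no bubbling occurs. As the perturbation shrinks, they subconverge to solutions for $H_\epsilon-f$, which may be broken. The only possible broken limit is the half-cylinder $\theta\equiv\frac14$, followed by a cylinder in $\mathcal O$ connecting $\check z$ to $\hat z$. This limit cannot carry a marked point on $Z$, by \eqref{eq:section} and because $\sigma_\infty=1$ on $B$. So the implicit function theorem gives
\[
\phi(\check z)=\pm1,\qquad \psi(\hat z)=\pm1 .
\]
In the window $(a,b)$ we therefore have $\Phi_H(\check x)=\pm(y^\vee,0)$ and $\Phi_H(\hat x)=\pm(0,y^\vee)$. Hence $\Phi_H:\FC^{(a,b)}(H)\to C^{(a,b)}$ is an isomorphism of complexes. The Hamiltonians $H$ obtained in this way are cofinal in $\mathcal H(f)$, and the proposition follows.\qed

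\section{Floer Gysin exact sequence}\label{sec:gysin}

\subsubsection*{Proof of Theorem \ref{thm:main}}

Let $a,b\notin\mathcal S$ be such that $(a,b)$ meets $\mathcal S$. Divide $(a,b)$ into finitely many intervals, each containing one element of $\mathcal S$. Direct limits are exact, so Proposition \ref{prop:low} and the five lemma show that the map \eqref{eq:Phi} is an isomorphism. Since $N>0$ whenever $m\neq0$, the complex $C$ has finitely many generators in each degree. Thus $\H_j(C^{(a,b)})=\H_j(C)$ once the window is large enough, depending on $j$. Taking the limits in $a$ and $b$ and using Lemma \ref{lem:shift}, we get
\[
\SH_j(\partial W)\cong\SH_j(f)\cong\H_j(C).
\]
This makes $\SH_*(\partial W)$ a $\Lambda$-module.

The short exact sequence $0\to Q_{j-1}\to C_j\to Q_j\to0$ of complexes of $\Lambda$-modules induces a long exact sequence
\[
\cdots\longrightarrow\H_{j+1}(Q)\longrightarrow\H_{j-1}(Q)\longrightarrow\SH_j(\partial W)\longrightarrow\H_j(Q)\longrightarrow\cdots .
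\]
Its connecting map is the transpose of $D=\iota+cT^{-1}$ up to sign, and dropping the sign does not affect exactness. By Lemma \ref{lem:pss}, with $*=j+n-1$, this is the sequence of the theorem. The transpose of $\iota$ is $\delta^\Sigma_*$, which proves (a).

The remaining summand is $\delta^{X,\Sigma}_*=cT^{-1}$. By Proposition \ref{prop:chain}, $c$ is divisible by $m$ and vanishes unless $N=2$. If $N=2$, then $m\neq0$ and $\deg T=2$, and Lemma \ref{lem:top} gives $m\Z=\omega(\pi_2(X))$. This proves (b).\qed

\begin{remark}
Theorem \ref{thm:main} does not prescribe the value of $c$. The proof in \cite{BKK} produces a constant by counting spheres in $X$ tangent to $\Sigma$, while the proof above produces the disc count $\pm m_Wn_L$. We neither need nor claim that the two formulas agree.
\end{remark}

\end{document}
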